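\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{\sc Step}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\ad}{\mathrm{ad}}
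\newcommand{\bC}{\mathbb{C}}
\newcommand{\ts}{\tilde s}
\newcommand{\tJ}{\tilde J}

\begin{document}

\title[Optimal Jordan constants for algebraic groups]{Optimal Jordan constants for algebraic groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an algebraic group with $c$ components over a field of characteristic $p\ge0$. We prove that each finite subgroup $\Gamma$ of $G$ has a normal abelian $p'$-subgroup of index at most $c\,J(G)\,|\Gamma_{(p)}|^3$, where $J(G)$ is an explicit product over the simple factors of $G$. For connected $G$ over an algebraically closed field, $J(G)$ is best possible exactly when $p$ does not divide it. In particular, this determines the Jordan constant of every connected complex algebraic group.
\end{abstract}

\maketitle

\section{Introduction}

Jordan \cite{Jordan} proved that a finite subgroup $\Gamma$ of $\GL_n(\bC)$ has a normal abelian subgroup of index bounded in terms of $n$. The analogue in characteristic $p$, found by Brauer and Feit \cite{BF} and sharpened by Larsen and Pink, involves a Sylow $p$-subgroup $\Gamma_{(p)}$ of $\Gamma$. When $p=0$, we agree that $p$-groups are trivial and that every finite group is a $p'$-group.

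\begin{theorem}[{\cite{Jordan}, \cite[Theorem~0.4]{LP}}]\label{thm-LP}
There is a constant $J'(n)$ such that each finite subgroup $\Gamma$ of $\GL_n$ over a field of characteristic $p\ge0$ has a normal abelian $p'$-subgroup of index at most $J'(n)|\Gamma_{(p)}|^3$.
\end{theorem}

Meng and Zhang \cite{MZ} extended Jordan's theorem to all algebraic groups in characteristic zero. Hu then treated positive characteristic.

\begin{theorem}[{\cite[Theorems~1.3 and~1.7]{Hu}}]\label{thm-Hu}
For an algebraic group $G$ over a field $k$ of characteristic $p\ge0$, there are constants $J'(G)$ and $e(G)$ such that each finite subgroup $\Gamma$ of $G(k)$ has a normal abelian $p'$-subgroup of index at most $J'(G)|\Gamma_{(p)}|^{e(G)}$.
\end{theorem}

Hu's proof gives $e(G)=3(r_G+1)c_G$, where $c_G$ is the number of geometric components of $G$ and $r_G$ is the toric rank of its anti-affine part. The constant $J'(G)$ involves $J'(n)^{c_G}$ for a suitable $n$. Sharp constants are known for general linear groups. Collins \cite{Collins1} found the best constant for $\GL_n(\bC)$; it is $(n+1)!$ for $n\ge71$. In characteristic $p$, Weisfeiler \cite{Weisfeiler} and Collins \cite{Collins2} bounded the index of a larger normal subgroup, which includes $O_p(\Gamma)$ and the factors of Lie type in characteristic $p$.

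We prove a sharp form of Theorem~\ref{thm-Hu} for all algebraic groups. Some notation is needed for the constants. For a sequence $x=(x_d)_{d\ge1}$ with $x_1=1$, put
\[
\hat x(n)=\max\Big\{\prod_d x_d^{m_d}\,m_d!\ :\ \sum_d d\,m_d=n\Big\}.
\]
Let $\alpha_1=1$, $\alpha_2=60$, $\alpha_3=360$, $\alpha_4=25920$, $\alpha_6=6531840$, and $\alpha_d=(d+1)!$ for all other $d$. Set
\[
a(n)=\hat\alpha(n),\qquad b(r)=60^r\,r!,\qquad \omega=\tfrac12|W(E_8)|=348364800.
\]
With $(\epsilon_0,\dots,\epsilon_7)=(1,1,2,60,7200,7200,51840,1451520)$ and $n=8u+v$, $0\le v\le7$, put
\[
o(n)=\begin{cases}u!\,\omega^u\epsilon_v& \text{if } n\le19\text{ or }n=24,\\ 5!\cdot7200^5& \text{if } n=20,21,\\ (n+1)!&\text{otherwise,}\end{cases}
\]
\[
s(n)=\frac{o(n)}{\gcd(2,n)},\qquad
\ts(n)=\begin{cases}s(n)& \text{if } n\le9\text{ or }n=12,\\ 2^{n-1}n!/\gcd(2,n)&\text{otherwise.}\end{cases}
\]

\begin{definition}
For a simple algebraic group $H$ over an algebraically closed field of characteristic $p$, define $J(H)$ by the following table.
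\[
\begin{array}{l|l||l|l}
H&J(H)&H&J(H)\\ \hline
\text{type }A_{n-1}&a(n)&G_2&12096\\
\text{type }C_r,\ r\ge2,\ p\ne2&b(r)&F_4&3\omega\\
\text{type }C_r,\ r\ge2,\ p=2&s(2r+1)&E_6&3\omega\\
\SO_n\text{ or }\PSO_n,\ n\ge7&s(n)&E_7&168\cdot60^7\\
\Spin_n\text{ or half-spin},\ n\ge7&\ts(n)&E_8&3\omega^2
\end{array}
\]
For an arbitrary algebraic group $G$ over $k$, let $G_{\rm aff}$ be the largest smooth connected affine subgroup of $G_{\bar k}$. The \emph{simple factors} of $G$ are the simple normal subgroups $G_1,\dots,G_m$ of $G_{\rm aff}/R_u(G_{\rm aff})$. We put $J(G)=\prod_iJ(G_i)$.
\end{definition}

\begin{theorem}\label{thm-main}
Let $G$ be an algebraic group over a field $k$ of characteristic $p\ge0$. Each finite subgroup $\Gamma$ of $G(k)$ has a normal abelian $p'$-subgroup $A$ with
\begin{equation}\label{eq-main}
[\Gamma:A]\le c_G\,J(G)\,|\Gamma_{(p)}|^3 .
\end{equation}
\end{theorem}

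Our second theorem shows that the constant is optimal for each group separately.

\begin{theorem}\label{thm-sharp}
Let $G$ be connected and $k$ algebraically closed. If $p\nmid J(G)$, for instance if $p=0$, then $G(k)$ has a finite $p'$-subgroup whose normal abelian subgroups all have index at least $J(G)$. If $p\mid J(G)$, then \eqref{eq-main} holds with a smaller constant.
\end{theorem}

Thus the least admissible $J'(n)$ in Theorem~\ref{thm-LP} is $a(n)$, which is Collins' constant for $\GL_n(\bC)$. More generally, the Jordan constant of a connected complex reductive group is a valid constant, with exponent $3$, for the group with the same root datum in every characteristic. The only exception comes from factors of type $C$ when $p=2$.

\begin{remark}
(1) This exception is real. The subgroup $\Sym_{2r+1}$ of $\Sp_{2r}(\mathbb F_2)$ requires a constant of at least $(2r+1)!/8^{2r+1}$, which exceeds $b(r)$ for large $r$.

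(2) If $p>0$ and $G$ contains $\SL_2$ or $\PGL_2$ over $\bar{\mathbb F}_p$, the images of the groups $\SL_2(\mathbb F_q)$ show that the exponent $3$ cannot be lowered.

(3) The factor $c_G$ is also optimal. Let $H$ be connected with $p\nmid cJ(H)$, and take $\Gamma\le H$ as in Theorem~\ref{thm-sharp}. For a large prime $\ell$, the subgroup $\Gamma\times(\mu_\ell\wr\mathbb Z/c)$ of $H\times(\mathbb G_m\wr\mathbb Z/c)$ has no normal abelian subgroup of index less than $cJ(H)$.

(4) The constant depends on the isogeny type. For odd $n\ge23$ it is $(n+1)!$ for $\SO_n(\bC)$, but $2^{n-1}n!$ for $\Spin_n(\bC)$.
\end{remark}

For a projective variety $X$, there is a constant $\ell_X$ with $[\Gamma:\Gamma\cap\Aut^\circ(X)]\le\ell_X$ for all finite $\Gamma\le\Aut(X)$ \cite[Lemma~2.5, Remark~2.6]{MZ}. We obtain the following improvement of \cite[Theorems~1.9 and~1.10]{Hu}.

\begin{theorem}\label{thm-aut}
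Let $X$ be a projective variety over an algebraically closed field of characteristic $p\ge0$. Each finite subgroup $\Gamma$ of $\Aut(X)$ has a normal abelian $p'$-subgroup of index at most $\ell_X\,J(\Aut^\circ(X))\,|\Gamma_{(p)}|^3$.
\end{theorem}

The proof is an induction on dimension in which nothing may be lost. For this we measure a finite group by a weighted product over its composition factors, and we require the subgroups we construct to be stable under outer automorphisms. The use of Clifford theory and the generalized Fitting subgroup follows Weisfeiler and Collins. For exceptional groups we use theorems of Borovik and of Liebeck and Seitz. Unlike \cite{LP} and \cite{Hu}, the proof depends on the classification of finite simple groups.

For each connected $G$, we leave the exact constant undetermined at the finitely many primes dividing $J(G)$. For exceptional groups these primes are at most $7$.

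\begin{question}
What is the best constant in \eqref{eq-main} when $p$ divides $J(G)$?
\end{question}

\section{Preliminaries}

We may and do assume that $k$ is algebraically closed. Algebraic groups are reduced and identified with their $k$-points, and their automorphisms are algebraic.

\subsection{Two lemmas on finite groups}

For a finite group $\Gamma$, put
\[
\nu(\Gamma)=\prod_S\max\big\{1,\ |S|/|S_{(p)}|^3\big\},
\]
where $S$ runs over all composition factors, with multiplicity. Then
\begin{equation}\label{eq-nu}
\nu(\Gamma)\le|\Gamma|\le\nu(\Gamma)|\Gamma_{(p)}|^3,\qquad \nu(\Gamma)=\nu(N)\,\nu(\Gamma/N)\quad\text{for }N\trianglelefteq\Gamma .
\end{equation}
If $\Gamma$ is a subdirect product of groups $\Gamma_i$, then $\nu(\Gamma)\le\prod\nu(\Gamma_i)$. Indeed, with two factors, the kernel of the first projection is normal in the second factor.

The first lemma is a standard argument (compare \cite{LP}).

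\begin{lemma}\label{lem-BA}
Let $B$ be a finite group such that $[B,B]$ is a $p$-group. Then $O_{p'}(B)$ is abelian, of index at most $|B_{(p)}|^2$.
\end{lemma}

\begin{proof}
Write $B=P\rtimes A$ with $P=B_{(p)}$ and $A$ abelian. Then $O_{p'}(B)=C_A(P)$. The group $A/C_A(P)$ acts faithfully and semisimply on $P/\Phi(P)$, and on a simple summand with $q$ elements it acts through $\mathbb F_q^\times$. Hence $[A:C_A(P)]\le|P|$.
\end{proof}

Call a finite subgroup $X$ of $\PGL_d(k)$, $d\ge2$, \emph{basic} if it normalizes, and contains the image of, an irreducible finite group $Q\le\GL_d(k)$ of one of the following kinds.
\begin{itemize}
\item $Q$ is quasisimple. Then $X$ is almost simple with socle $Q/Z(Q)$.
\item $Q$ is an $\ell$-group, $\ell\ne p$, and $Q/Z(Q)$ is elementary abelian. Then $d=\ell^e$, and $X$ is an extension of a subgroup of $\Sp_{2e}(\ell)$ by $(\mathbb Z/\ell)^{2e}$.
\end{itemize}

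\begin{lemma}\label{lem-hom}
Let $\Gamma\le\GL_n(k)$ be finite, with image $\bar\Gamma$ in $\PGL_n(k)$. Suppose that $k^n$ is semisimple and isotypic for every characteristic subgroup of $\Gamma$. Then there are basic groups $X_i\le\PGL_{d_i}(k)$ with $\prod d_i\mid n$ and
\[
\nu(\bar\Gamma)\le\prod_i\nu(X_i)\prod_d m_d!,\qquad m_d=\#\{i:d_i=d\}.
\]
Moreover, either $\bar\Gamma$ is basic or $\sum d_i\le n/2+2$.
\end{lemma}

\begin{proof}
We have $O_p(\Gamma)=1$, and characteristic abelian subgroups of $\Gamma$ are scalar. Suppose that $R=O_\ell(\Gamma)$ is not abelian. It has class $2$, since otherwise the next to last nontrivial term of its lower central series would be abelian and not central. So $[R,R]$ is cyclic, of order $\ell^f$ say. If $f\ge2$, the $\ell^{f-1}$-th powers would generate a noncentral abelian subgroup. Hence $f=1$ and $R/Z(R)$ is elementary abelian.

Let the $Q_i$ be the components of $\Gamma$ and the nonabelian groups $O_\ell(\Gamma)$. Then $F^*(\Gamma)$ is a central product of the $Q_i$ and a scalar group. As an $F^*(\Gamma)$-module, $k^n$ is a multiple of $\bigotimes W_i$, where $W_i$ is a faithful simple $Q_i$-module of dimension $d_i\ge2$.

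The group $\Gamma$ permutes the $Q_i$ and preserves the $d_i$, so the kernel $\Gamma_0$ of this action has index at most $\prod m_d!$. It acts projectively on $W_i$, with basic image $X_i$. An element trivial in every $X_i$ centralizes $F^*(\Gamma)$, so it lies in $Z(F^*(\Gamma))$ and is scalar. Thus $\bar\Gamma_0$ is a subdirect product of the $X_i$, which gives the inequality. Finally, $\prod d_i\mid n$ forces $\sum d_i\le n/2+2$, unless $d_1=n$ and $\bar\Gamma=X_1$.
\end{proof}

\subsection{Numerical inequalities}

For any sequence $x$, the function $\hat x$ is nondecreasing and $\hat{\hat x}=\hat x$. This follows from $m!\,m'!\le(m+m')!$ and $(m!)^{m'}m'!\le(mm')!$.

A \emph{splitting} of $n$ is a sum $n=d_1+\dots+d_m$ of $m\ge2$ positive integers together with a number $\pi$, such that either $m=2$ and $\pi=1$, or all $d_i$ are equal and $\pi=m!$. Put $\kappa=2$ if $n$ is even and the $d_i$ are odd, and $\kappa=1$ otherwise.

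\begin{lemma}\label{lem-num}
\begin{enumerate}[\rm(1)]
\item Every splitting of $n\ge3$ satisfies $\kappa\pi\prod o(d_i)\le o(n)$. Consequently $\hat o=o$.
\item Every splitting of $n\ge7$ satisfies $2^{m-1}\pi\prod\ts(d_i)\le\kappa\,\ts(n)$.
\item We have $s(n)\le\ts(n)$ for all $n$, and $(n+1)!\le o(n)$ for $n\ge3$. For $n\ge13$, we have $10\cdot7^n\le\min\{o(n)/2,\ b(\lfloor n/2\rfloor),\ a(n)\}$.
\item We have $a(r)\le\min\{b(r),s(2r)\}$ for $r\ge1$, and $2a(r)\le a(r+2)\le\min\{b(r),s(2r)\}$ for $r\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<50$, assertions (1)--(3) are finitely many inequalities between explicit integers, and are checked by direct calculation. The check of (1) is shortened by noting that $e(8u+v)=u!\,\omega^u\epsilon_v$ satisfies $e\le o$ and $\kappa\, e(d)e(d')\le e(d+d')$; the latter reduces to $d,d'\le7$.

Let $n\ge50$. Then (3) is clear, using $b(\lfloor n/2\rfloor)\le a(n)$. For (1) and (2) we use
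\begin{equation}\label{eq-mult}
\frac{(dm)!}{m!\,(d!)^m}=\prod_{i=1}^m\binom{di-1}{d-1}\ge(m!)^{d-1}.
\end{equation}

Note that $o(d)\le13^d$ for $d\le24$. If $\pi=1$ and $d_1\le d_2$, then $o(d_2)=(d_2+1)!$ and $2o(d_1)\le(d_2+2)\cdots(n+1)$, which gives (1). Suppose that all parts equal $d$. For $d\ge25$, (1) follows from \eqref{eq-mult}. For $d=1$, for $d\in\{2,3\}$, and for $4\le d\le24$, the left side of (1) is at most
\[
2\,n!,\qquad 2\cdot4^n\lfloor n/2\rfloor!,\qquad 2\cdot13^n\lfloor n/4\rfloor!
\]
respectively. Each of these is at most $(n+1)!$.

For (2), put $\rho(d)=\gcd(2,d)\,\ts(d)/(2^{d-1}d!)$. It suffices to show $\prod\rho(d_i)\le n!/(\pi\prod d_i!)$. We have $\rho(3)=5/2$, $\rho(d)<68$ for $4\le d\le12$, and $\rho(d)\le1$ otherwise. This settles the case $\pi=1$. For equal parts with $3\le d\le12$, use \eqref{eq-mult}, $m!\ge(m/3)^m$ and $(m/3)^{d-1}\ge\rho(d)$.

Finally, $\alpha_d\le6^dd!$ gives $a(n)\le6^nn!$. Together with $a(1)=1$, $a(2)=60$, $a(5)=25920$ and $a(7)=9331200$, this yields (4). For $r\ge9$ one uses $s(2r)\ge(2r+1)!/2$.
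\end{proof}

\subsection{Bounds for basic groups}

Let $\mathrm{Lie}(p)$ be the class of simple groups isomorphic to a group of Lie type in characteristic $p$. It is empty for $p=0$. We include $\Sp_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ for $p=2$, and ${}^2G_2(3)'$ for $p=3$.

\begin{lemma}\label{lem-Lie}
Let $X$ be almost simple with socle $S\in\mathrm{Lie}(p)$. Then $\nu(S)=1$. If $X$ fixes the class of an irreducible projective representation of $S$ over $k$ of degree $d\ge2$, then $[X:S]\le6d\log_2d$.
\end{lemma}

\begin{proof}
The order formulas give $|S|\le|S_{(p)}|^3$. The four derived groups above have $|\Out S|\le4$, so we may exclude them.

Let $l$ be the rank of the ambient simply connected algebraic group, and let $S$ be defined over $\mathbb F_{p^f}$. By Steinberg's theorems \cite[\S5.4]{KL}, the representation comes from a module $\bigotimes_{i\in\mathbb Z/f}L(\lambda_i)^{(p^i)}$ with uniquely determined restricted weights $\lambda_i$. So $l+1\le d$, and the set $I=\{i:\lambda_i\ne0\}$ is nonempty and has at most $\log_2d$ elements. The diagonal automorphisms contribute at most $l+1$ to $[X:S]$, and the graph automorphisms (or the twisting) at most $6$. What remains is a group of translations of $\mathbb Z/f$ preserving $I$, which has order at most $|I|$.
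\end{proof}

\begin{proposition}\label{prop-basic}
Let $X\le\PGL_d(k)$ be basic. Then $\nu(X)\le a(d)$. Moreover:
\begin{enumerate}[\rm(1)]
\item if $p=2$, then $\nu(X)\le o(d)/2$;
\item if $p\ne2$, $d\ge4$ and $X\le\PSp_d(k)$, then $\nu(X)\le b(d/2)$;
\item if $p\ne2$, $d\ge7$ and $X\le\PSO_d(k)$, then $\nu(X)\le s(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-num}(3), for $d\ge13$ all assertions hold whenever $|X|\le10\cdot7^d$.

\emph{(a) $Q$ is an $\ell$-group.} Here $|X|$ divides $d^2|\Sp_{2e}(\ell)|\le d^{2e+3}$, which suffices for $d\ge13$. For $d=2,3,4,5,7,8,9,11$, the number $d^2|\Sp_{2e}(\ell)|$ is
\[
24,\ 216,\ 11520,\ 3000,\ 16464,\ 92897280,\ 4199040,\ 159720.
\]
This suffices in all but two cases. If $p=2$ and $d=3$, then $X$ is solvable and $\nu(X)\le27$. If $X\le\PSp_4(k)$, then $X$ preserves the quadratic form on $(\mathbb Z/2)^4$ given by squaring in $\Sp_4(k)$, so $|X|\le16\cdot120$.

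From now on, $X$ is almost simple with socle $S$.

\emph{(b) $S\in\mathrm{Lie}(p)$.} Lemma~\ref{lem-Lie} suffices unless $d=p=2$. In that case $X=\SL_2(2^f)$ by Dickson's classification, and $\nu(X)=1$. So assume $S\notin\mathrm{Lie}(p)$.

\emph{(c) $S=\Alt_m$ on its fully deleted permutation module, $d\ge7$.} For $p\ne2$ this module is orthogonal, so (2) does not arise. If $p\mid m=d+2$, then $|S_{(p)}|\ge m$, whence $\nu(X)\le(d+1)!/2$. Otherwise $m=d+1$ and $\nu(X)\le(d+1)!$. This bound is halved if $p=2$. It is also halved in (3) for even $d$, because a transposition acts as a reflection. We now exclude these modules.

\emph{(d) $d\ge13$.} We show that $|\Aut S|\le10\cdot7^d$.

For $\Alt_m$ with $m\le14$ this is clear. For $m\ge15$, we have $d\ge m(m-5)/4$ for linear representations \cite[Theorem~7]{James}. For spin representations, $d\ge2^{\lfloor(m-h-1)/2\rfloor}$, where $h$ is the binary digit sum of $m$ \cite{Wagner}. In both cases $d\ge m^2/8$, so $m!\le m^m\le7^d$.

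A sporadic group with $|\Aut S|>10\cdot7^{13}$ has $d\ge22$, and one with $|\Aut S|>10\cdot7^{22}$ has $d\ge110$ \cite[Proposition~5.3.8]{KL}. This suffices, as $|\Aut S|<10^{54}$. The Tits group has $|\Aut S|<10^8$.

Let $S$ be of Lie type, with ambient algebraic group of rank $l$ and dimension $N$. Let $q$ be the absolute value of the eigenvalues of Frobenius on the weight lattice. Then $|\Aut S|\le q^{N+l}$. We use the Landazuri--Seitz lower bounds for $d$ \cite[Theorem~5.3.9]{KL}. In types $F_4$, $E_6$, $E_7$, $E_8$ they give $d\ge44$ and $q^{N+l}\le d^{11}\le7^d$. In the other types they give $q^l\le2d+1$, and there are four cases.
\begin{itemize}
\item If $l\le3$, then $q^{N+l}\le q^{8l}\le(2d+1)^8\le10\cdot7^d$.
\item If $l\ge4$ and $y=\log_2q^l\ge6$, then $q^{N+l}\le2^{y(2y+2)}\le7^{(2^y-1)/2}\le7^d$.
\item If $(q,l)=(2,5)$, the bounds give $d\ge21$, and $2^{60}<10\cdot7^{21}$.
\item If $(q,l)=(2,4)$, then $|\Aut S|\le6\cdot2^{36}<10\cdot7^{13}$.
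\end{itemize}

\emph{(e) $d\le12$.} The possible groups $S$ are listed in \cite{HM}; see also \cite[\S4.3]{BHR}. Those lists give the following.
\[
\begin{array}{c|r|l}
d&|\Aut S|\text{ is at most}&\text{unless $S$ is}\\ \hline
2&\text{(no other group)}&\Alt_5\\
3&336&\Alt_6,\ \Alt_7\ (p=5)\\
4&5040&U_4(2),\ L_3(4)\ (p=3)\\
5&7920&U_4(2)\\
6&|\Aut J_2|=1209600&U_4(3)\\
7&|\Sp_6(2)|=1451520&\\
8&10!&\Omega_8^+(2)\\
9,10,11&|M_{24}|=244823040&\\
12&|\Aut \mathit{Suz}|=896690995200&
\end{array}
\]
For $p\ne2$, the numbers in the middle column are within all the required bounds. For $p=2$, no group occurs with $d\le3$, and the middle column gives (1) because $|S_{(2)}|^3\ge64$.

Consider the groups in the last column. If $p$ divides $|S|$, the estimate $\nu(X)\le|\Out S|\,\nu(S)$ suffices in each case. Otherwise the representation lifts to characteristic zero, and we use \cite{Atlas}. For $\Alt_5$, $\Alt_6$ and $U_4(2)$, no outer automorphism fixes the representation, so $X=S$. For $U_4(3)$ we have $|X|\le2|S|=a(6)$. The representations for $U_4(2)$ and $U_4(3)$ are not self-dual, so (2) does not arise. For $\Omega_8^+(2)$ the representation is orthogonal and $X\le W(E_8)/\{\pm1\}$. This group has order $\omega\le a(8)$, and it meets $\PSO_8$ in $S$, which has order $s(8)$.
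\end{proof}

\subsection{Results on algebraic groups}

Let $H$ be an algebraic group. Call a finite subgroup $B$ \emph{$j$-good} if $[B,B]$ is a $p$-group. If $H$ is affine, call $B$ \emph{$t$-good} if it lies in a Borel subgroup of $H^\circ$.

For $\mu\in\{j,t\}$, let $\mu(H)\le\infty$ be the least number with the following property: each finite $\Gamma\le H$ has a $\mu$-good subgroup $B$, stable under all automorphisms of $H$ that preserve $\Gamma$, with $\nu(\Gamma/B)\le\mu(H)$. Such a $B$ is normal in $\Gamma$. Clearly $j(H)\le t(H)$.

\begin{lemma}\label{lem-red}
\begin{enumerate}[\rm(1)]
\item $\mu(H)\le[H:H^\circ]\,\mu(H^\circ)$.
\item $\mu(H)\le\mu(H/U)$ if $U$ is connected, unipotent and characteristic.
\item Let $H=Z(H)H_1\cdots H_m$ with commuting simple algebraic groups $H_i$. If $\mu=t$, assume that $H$ is connected reductive. Then $\mu(H)\le\prod\mu(H_i)$.
\item If $H$ is simple, then $t(H)\le t(H_\ad)$. If all automorphisms of $H_\ad$ lift to $H$, then $\mu(H_\ad)\le\mu(H)$.
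\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the definition to $\Gamma\cap H^\circ$. For (2) and (4), take images and inverse images; recall that the centre of a connected affine group lies in each Borel subgroup.

For (3), let $\Sigma$ be the stabilizer of $\Gamma$ in $\Aut H$. It permutes the $H_i$. Let $\Gamma_i\le H_i$ be the inverse image of the projection of $\Gamma$ to $H_i/Z(H_i)$. For one $i$ in each $\Sigma$-orbit, choose $B_i\le\Gamma_i$ as in the definition of $\mu(H_i)$, enlarged to contain $Z(H_i)$. Transport it by $\Sigma$ to the other factors in the orbit. Then $B=\Gamma\cap Z(H)B_1\cdots B_m$ is $\mu$-good and $\Sigma$-stable, and $\Gamma/B$ is a subdirect product of the groups $\Gamma_i/B_i$.
\end{proof}

The next theorem combines two classifications. The first is that of maximal subgroups of positive dimension \cite[Theorem~1, Corollary~2]{LS04}, corrected in \cite{CST}; see also \cite[Table~2.2]{LST}. The second is that of finite groups of automorphisms which normalize no proper nontrivial connected subgroup \cite{Borovik}, \cite[Theorem~1]{LS90}, \cite{CLSS}. We write $Y.h$ for a group with $h$ components and identity component of type $Y$, and we omit most restrictions on $p$.

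\begin{theorem}\label{thm-max}
Let $G$ be adjoint of exceptional type, with Weyl group $W$. Let $\Sigma$ be a closed subgroup of $\Aut G$ not containing $G$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\Sigma$ normalizes a proper parabolic subgroup.
\item $\Sigma$ normalizes a subgroup $M=N_G(M^\circ)$ from this list:
\[
\begin{array}{c|l}
G_2&A_2.2,\ A_1^2,\ A_1\\ \hline
F_4&D_4.6,\ B_4,\ C_4\,(p=2),\ A_1C_3,\ A_2^2.2,\ A_1G_2,\ G_2,\ A_1\\ \hline
E_6&D_4T_2.6,\ F_4,\ D_5T_1,\ A_1A_5,\ A_2^3.6,\ T_6.|W|,\ C_4,\ A_2G_2,\ G_2,\ A_2.2\\ \hline
E_7&A_1^7.168,\ A_1^3D_4.6,\ A_1D_6,\ A_7.2,\ A_2A_5.2,\ E_6T_1.2,\ T_7.|W|,\\
&A_1F_4,\ G_2C_3,\ D_4.24,\ A_1G_2,\ A_1^2,\ A_2.2,\ A_1\\ \hline
E_8&D_4^2.12,\ D_8,\ A_1^8.1344,\ A_1E_7,\ A_8.2,\ A_2E_6.2,\ A_4^2.4,\ A_2^4.48,\\
&T_8.|W|,\ G_2F_4,\ A_1G_2^2.2,\ F_4,\ A_1A_2.2,\ B_2,\ A_1.120,\ A_1
\end{array}
\]
\item $\Sigma\cap G$ lies in one of the finite groups $2^3.\SL_3(2)<G_2$, $3^3.\SL_3(3)<F_4$, $3^{3+3}.\SL_3(3)<E_6$, or $5^3.\SL_3(5)$, $2^{5+10}.\SL_5(2)$, $(\Alt_5\times\Alt_6).2^2<E_8$.
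\item $\Sigma\cap G$ is a finite almost simple group.
\end{enumerate}
\end{theorem}

The following is read off from the list of simple subgroups in \cite{LS99}, reproduced with a correction in \cite[Theorem~0]{Litterick}.

\begin{theorem}\label{thm-nongeneric}
Let $G$ be adjoint of exceptional type, and let $S\notin\mathrm{Lie}(p)$ be a nonabelian finite simple subgroup. Then $|\Aut S|\le J(G)$, unless $(G,S,p)$ is one of
\[
(G_2,J_1,11),\quad(G_2,J_2,2),\quad(E_6,\Omega_7(3),2),\quad(E_6,\mathit{Fi}_{22},2).
\]
In these four cases $\nu(\Aut S)<132$.
\end{theorem}

\section{Proofs of theorems}

Let $\tJ(H)$ denote the product of the values of $J$ on the simply connected covers of the simple factors of $H$.

\begin{proposition}\label{prop-simple}
If $G$ is simple, then $t(G)\le\tJ(G)$ and $j(G)\le J(G)$.
\end{proposition}

\begin{proof}
The second inequality follows from the first, except for $\SO_n$ and $\PSO_n$ with $n\ge10$. By Lemma~\ref{lem-red}(4), it is enough to treat $\SL_n$, $\Sp_n$, $\SO_n$, and the adjoint groups of type $D_4$ or of exceptional type.

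We use induction on $\dim G$. Let $\Gamma\le G$ be finite. We may replace $\Gamma$ by $\Gamma Z(G)$. Let $\Sigma$ be its stabilizer in $\Aut G$. If $\Gamma$ lies in a proper closed $\Sigma$-stable subgroup $M$, it suffices to bound $t(M)$ or $j(M)$. Lemma~\ref{lem-red} and induction give
\begin{equation}\label{eq-ind}
t(M)\le[M:M^\circ]\,\tJ(M),\qquad j(M)\le[M:M^\circ]\,J(M).
\end{equation}
The formulas $J(\SO_d)=s(d)$ and $\tJ(\SO_d)=\ts(d)$ remain valid for $d\le6$.

\begin{step}[Type $A$]\label{step-A}
Let $x$ be a sequence with $x_1=1$ and $x_d\ge\nu(X)$ for all basic $X\le\PGL_d(k)$. We prove $t(\SL_n)\le\hat x(n)$ by induction on $n$. By Proposition~\ref{prop-basic} we may take $x=a$, which gives the assertion for type $A$.

Write $V=k^n$. Each element of $\Sigma$ is induced by an isomorphism $V\to V$ or $V\to V^*$. There are three cases.

(i) The $\Gamma$-module $V$ is not semisimple. Put $U=\operatorname{soc}V\cap\operatorname{rad}V$ and $U'=\operatorname{soc}V+\operatorname{rad}V$. Then $0\ne U\subseteq U'\ne V$, and the same construction in $V^*$ gives the annihilators of $U'$ and $U$. So the stabilizer $M$ of this flag is a proper $\Sigma$-stable parabolic subgroup containing $\Gamma$.

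(ii) The module $V$ is semisimple, and a characteristic subgroup of $\Gamma$ has several isotypic components. The subgroup $M$ permuting these components is $\Sigma$-stable and contains $\Gamma$.

In both cases, let $m_d$ be the number of blocks of size $d$. Lemma~\ref{lem-red} and induction give $t(M)\le\prod\hat x(d)^{m_d}m_d!\le\hat x(n)$.

(iii) Otherwise Lemma~\ref{lem-hom} applies, and $\nu(\Gamma/Z(G))\le\hat x(\sum d_i)\le\hat x(n)$. We take $B=Z(G)$.
\end{step}

\begin{step}[Types $B$, $C$, $D$ with $p=2$]\label{step-two}
The bijective isogeny between types $B_r$ and $C_r$ respects Borel subgroups, and these groups have only inner automorphisms. So let $G$ be $\Sp(V)$ or $\SO(V)$ with $\dim V=2r$. Since $s(2r)\le s(2r+1)$, it suffices to show $t(G)\le s(2r)$.

By Proposition~\ref{prop-basic}(1), Step~\ref{step-A} applies with $x_d=o(d)/2$ for $d\ge2$. As $\hat o=o$, we have $\hat x(2r)\le\max\{(2r)!,\,o(2r)/2\}=s(2r)$. The automorphisms of $G$ extend to $\SL(V)$. Hence $\Gamma$ has a $\Sigma$-stable subgroup $B$, triangularizable on $V$, with $\nu(\Gamma/B)\le s(2r)$.

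It remains to see that $B$ lies in a Borel subgroup of $G$. For this it is enough to find a stable singular line $L$, pass to $L^\perp/L$, and repeat. In the symplectic case any stable line will do. In the orthogonal case we may stop at dimension $2$. In higher dimension, suppose that a stable line $L$ is nonsingular. Choose a stable plane between $L$ and $L^\perp$. On it the quadratic form is the square of a nonzero linear form, whose kernel is a stable singular line.
\end{step}

\begin{step}[Types $B$, $C$, $D$ with $p\ne2$]\label{step-odd}
Let $n=\dim V$ and $r=\lfloor n/2\rfloor$. Let $G$ be $\Sp(V)$ with $n\ge4$, or $\SO(V)$ with $n\ge7$. Then $\Sigma$ is induced by isometries. We go through the cases of Step~\ref{step-A}, using Lemma~\ref{lem-num} throughout.

(i) Here $U'=U^\perp$, so $U$ is totally isotropic, of dimension $h$ say. Its stabilizer is parabolic, and \eqref{eq-ind} gives the required bounds, since
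\[
a(h)b(r-h)\le b(r),\qquad a(h)s(n-2h)\le s(n),\qquad a(h)\ts(n-2h)\le\ts(n).
\]
If $n=2h$, the second factors are read as $1$.

(ii) Each isotypic component is nondegenerate, or is totally isotropic and paired with another. Joining these pairs gives a decomposition $V=V_1\perp\dots\perp V_m$ permuted by $\Sigma$. If $m=1$, then $\Gamma$ lies in a $\Sigma$-stable subgroup $\GL_r$ or $\GL_r.2$, and the bound $2a(r)$ suffices.

Let $m\ge2$ and $d_i=\dim V_i$. If $\Sigma$ is not transitive on the summands, regroup them into two stable ones. In either case we obtain a splitting of $n$. Let $M\le G$ be the subgroup that preserves each $V_i$ if $\pi=1$, and that permutes them if $\pi=m!$. For $\Sp(V)$ we get $t(M)\le\pi\prod b(d_i/2)\le b(r)$.

For $\SO(V)$, the group $M^\circ=\prod\SO(V_i)$ has index $2^{m-1}\pi$ in $M$. So there is a $\Sigma$-stable $t$-good subgroup $B\le\Gamma\cap M^\circ$ with
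\[
\nu(\Gamma/B)\le2^{m-1}\pi\prod\ts(d_i)\le\kappa\,\ts(n).
\]
If $\kappa=2$, then $-1\in\Gamma\setminus M^\circ$, and replacing $B$ by $\pm B$ halves the left side. This gives the bound $\ts(n)$ for $t$.

To bound $j$, put $H=M^\circ\cdot\big(G\cap\prod\{\pm1_{V_i}\}\big)$. This is a $\Sigma$-stable normal subgroup of $M$, and $j(H)\le\prod s(d_i)$ by Lemma~\ref{lem-red}(3). Apply this to $\Gamma\cap H$. We obtain a $\Sigma$-stable $j$-good subgroup $B$ with
\[
\nu(\Gamma/B)\le[M:H]\prod s(d_i)=\begin{cases}\pi\prod o(d_i)&\text{if some $d_i$ is odd,}\\ \frac12\pi\prod o(d_i)&\text{otherwise.}\end{cases}
\]
By Lemma~\ref{lem-num}(1), this is at most $s(n)$.

(iii) Take $B=Z(G)$. If $\Gamma/B$ is basic, use Proposition~\ref{prop-basic}. Otherwise Lemma~\ref{lem-hom} gives $\nu(\Gamma/B)\le a(r+2)$, which suffices for $r\ge3$. For $\Sp_4$ there are at most two groups $X_i$, each of degree $2$, so $\nu(\Gamma/B)\le2\cdot60^2=b(2)$.
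\end{step}

\begin{step}[Triality]
Let $G$ be adjoint of type $D_4$, so that $J(G)=s(8)=174182400$. By Steps~\ref{step-two} and~\ref{step-odd}, $\Gamma$ has a normal $t$-good subgroup $B_0$ with $\nu(\Gamma/B_0)\le s(8)$. It need not be $\Sigma$-stable.

If $O_p(\Gamma)\ne1$, the Borel--Tits theorem \cite{BT} places $\Gamma$ in a proper $\Sigma$-stable parabolic subgroup $M$, and $t(M)\le60^3$. So assume $O_p(\Gamma)=1$. Then normal $t$-good subgroups of $\Gamma$ are toral, that is, contained in a torus.

Let $B\ne1$ be a toral normal subgroup of $\Gamma$. Then $C=C_G(B)^\circ$ is a proper reductive subgroup of maximal rank, with $B\le Z(C)$ and $\Gamma\le N_G(C)$. Put
\[
h=[N_G(C):C]\,\tJ(C),\qquad z=\#\{g\in Z(C):g^4=1\}.
\]
If $C$ has type $A_1^4$, then $h=4\cdot60^4$ and $z=2$. Otherwise $C$ is a Levi subgroup, with root system $\Psi\in\{\emptyset,A_1,A_1^2,A_1^3,A_2,A_3\}$. Then $h\le192\,\tJ(C)/|W(\Psi)|$ and $z\le4^{4-\operatorname{rank}\Psi}$. In every case
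\begin{equation}\label{eq-hz}
hz\le8\cdot60^4<s(8).
\end{equation}
If some such $B$ is $\Sigma$-stable, we conclude by \eqref{eq-ind} with $M=N_G(C)$.

Assume that none is. Abelian $p'$-subgroups of $G$ of odd order are toral, as one sees from their eigenspaces after lifting to $\SO_8$. Hence the Fitting subgroup $F$ of $\Gamma$ is a $2$-group, trivial if $p=2$. It normalizes a maximal torus $T$ \cite[Theorem~$3''$]{Serre07}. The $2$-elements of $W(D_4)$ have order at most $4$, so the fourth powers in $F$ generate a $\Sigma$-stable subgroup of $T$. Therefore $F$ has exponent dividing $4$.

Now take $B$ maximal among the toral normal subgroups of $\Gamma$. If $B=1$, then $B_0=1$ and we are done. Otherwise $B\le F$ gives $|B|\le z$. By \eqref{eq-ind}, $\Gamma$ has a normal subgroup $B_1$ inside a Borel subgroup of $C$ with $\nu(\Gamma/B_1)\le h$. That Borel subgroup also contains $B$, so $B_1\le B$ by maximality. Thus $\nu(\Gamma)\le hz<s(8)$ by \eqref{eq-hz}, and the trivial subgroup has the required properties.
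\end{step}

\begin{step}[Exceptional types]
Let $G$ be adjoint and $\Gamma\ne1$. Apply Theorem~\ref{thm-max} to $\Sigma$.

In case (a), use \eqref{eq-ind}. For $G_2,F_4,E_6,E_7,E_8$, the largest value of $\tJ$ on a proper Levi subgroup is $60$, $s(7)$, $\ts(10)$, $\ts(12)$, $J(E_7)$ respectively. Each is less than $J(G)$.

In case (b), the largest values of $[M:M^\circ]\,\tJ(M)$ are as follows, and none exceeds $J(G)$.
\[
\begin{array}{c|ll|ll}
G&\multicolumn{2}{c|}{\text{largest}}&\multicolumn{2}{c}{\text{next}}\\ \hline
G_2&A_1^2&3600&A_2.2&720\\
F_4&D_4.6&3\omega=1045094400&B_4,\ C_4&\omega\\
E_6&D_4T_2.6,\ F_4&3\omega&D_5T_1&928972800\\
E_7&A_1^7.168&168\cdot60^7\approx4.70\cdot10^{14}&A_1^3D_4.6&\approx2.26\cdot10^{14}\\
E_8&D_4^2.12&3\omega^2\approx3.64\cdot10^{17}&D_8&2^{14}\,16!\approx3.43\cdot10^{17}
\end{array}
\]

In cases (c) and (d), $\Gamma$ is normal in $X=\Sigma\cap G$. So it suffices to show $\nu(X)\le J(G)$ and take $B=1$. The groups in (c) have order less than $J(G)$. In (d), let $S$ be the socle of $X$. If $S\notin\mathrm{Lie}(p)$, use Theorem~\ref{thm-nongeneric}. Otherwise put $N=\dim G$, and choose a nontrivial $S$-composition factor of the Lie algebra, of dimension $d$. Its class has at most $N/d$ conjugates under $X$. Lemma~\ref{lem-Lie} then gives $\nu(X)\le[X:S]\le6N\log_2N<J(G)$.
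\end{step}
All types have now been treated.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-aut}]
Let $H$ be $G^\circ$ or $\Aut^\circ(X)$, and put $U=R_u(H_{\rm aff})$. By Rosenlicht's decomposition, $H=Z(H)H_{\rm aff}$ \cite[Theorem~5.1.1]{Brion}. So $H/U$ is the product of its centre and the simple factors of $H$. Lemma~\ref{lem-red} and Proposition~\ref{prop-simple} give $j(H)\le J(H)$.

The group $\Gamma$ acts on $H$ by conjugation and preserves $\Gamma^\circ=\Gamma\cap H$. Hence there is a $j$-good subgroup $B\le\Gamma^\circ$, normal in $\Gamma$, with $\nu(\Gamma^\circ/B)\le J(H)$. The subgroup $A=O_{p'}(B)$ is abelian and normal in $\Gamma$. By \eqref{eq-nu} and Lemma~\ref{lem-BA},
\begin{equation}\label{eq-final}
[\Gamma^\circ:A]\le\nu(\Gamma^\circ/B)\,|(\Gamma^\circ/B)_{(p)}|^3\,|B_{(p)}|^2\le\nu(\Gamma^\circ/B)\,|\Gamma_{(p)}|^3.
\end{equation}
Finally, $[\Gamma:\Gamma^\circ]$ is at most $c_G$, respectively $\ell_X$.
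\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
\setcounter{step}{0}
Write $\Rad$ for the solvable radical. Call a simple algebraic group a \emph{large spin group} if it is $\Spin_n$ or a half-spin group with $n\ge10$, $n\ne12$.

\begin{step}\label{step-ex}
Let $H$ be a complex simple group that is not a large spin group. We construct a finite $\Delta\le H_\ad$ with $[\Delta:\Rad\Delta]=J(H)$. It is enough to find one in a group mapping to $H_\ad$ with central kernel.

For type $A_{n-1}$, choose a partition attaining $a(n)$. Since $\alpha_d\ge d!$, we may assume $m_1\le1$. Take $\prod_d\Delta_d\wr\Sym_{m_d}\le\GL_n$. Here $\Delta_d\le\GL_d$ is $1$, $2.\Alt_5$, $3.\Alt_6$, $\Sp_4(3)$, $6.U_4(3).2$ for $d=1,2,3,4,6$, and is $\Sym_{d+1}$ otherwise. For type $C_r$, take $(2.\Alt_5)\wr\Sym_r\le\Sp_{2r}$.

For the orthogonal types we have $s(10)=s(9)$ and $s(18)=s(17)$, so we may assume $n\ne10,18$. Following the three cases in the definition of $o(n)$, let $Y\le\mathrm O_n$ be
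\[
(W(E_8)\wr\Sym_u)\times Y_v,\qquad W(H_4)\wr\Sym_5,\qquad\text{or}\qquad W(A_n).
\]
Here $Y_0=Y_1=1$, and $Y_3,\dots,Y_7$ are the reflection groups of types $H_3,H_4,H_4,E_6,E_7$. Then $[Y:\Rad Y]=o(n)$. For odd $n$, use $\mathrm O_n/\{\pm1\}=\SO_n$. For even $n$, the group $Y$ contains a reflection and $\Rad Y\le\SO_n$, so $Y\cap\SO_n$ works.

For $G_2$, take the subgroup $G_2(2)$ \cite{CW}. For $E_6$, use $F_4\le E_6$. For $F_4$, $E_7$, $E_8$, let $M$ be $D_4.6$, $A_1^7.168$, $D_4^2.12$ respectively. The subgroups $\Alt_5\le\PGL_2$ and $\Omega_8^+(2)\le\PSO_8$ are unique up to conjugacy, self-normalizing, and irreducible on the Lie algebra, as the character tables show \cite{Atlas}. Let $K\le M^\circ$ be the inverse image of the product of these subgroups over the adjoint factors of $M^\circ$. By the Frattini argument, $\Delta=N_M(K)$ maps onto $M/M^\circ$, with kernel $K$. The group $M/Z(M^\circ)$ embeds in $\Aut(M^\circ_\ad)$, and there $K/Z(M^\circ)$ has trivial centralizer by Schur's lemma. Hence $\Rad\Delta=Z(M^\circ)$, which has index $J(H)$ in $\Delta$.
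\end{step}

\begin{step}
Suppose $p\nmid J(G)$, and let $G_i$ be a simple factor of $G$. If it is not a large spin group, take $\Delta$ from Step~\ref{step-ex}. Let $\Delta_i$ be a minimal subgroup of $\Delta$ mapping onto $\Delta/\Rad\Delta$. The kernel lies in the Frattini subgroup of $\Delta_i$, so every prime dividing $|\Delta_i|$ divides $J(G_i)$. Thus $\Delta_i$ is a $p'$-group. It therefore embeds in $(G_i)_\ad(k)$; for $p>0$ this is reduction modulo $p$ \cite[\S5]{Serre96}.

If $G_i$ is a large spin group, let $\Delta_i$ be the image in $(G_i)_\ad$ of the signed permutation matrices of determinant $1$. Its order is $\ts(n)=J(G_i)$. Its radical $D_i$ is the image of the diagonal matrices, and is a noncentral minimal normal subgroup.

Let $\Gamma_i\le G_i$ be the inverse image of $\Delta_i$, and put $U=R_u(G_{\rm aff})$. Then $\Gamma=\Gamma_1\cdots\Gamma_m$ is a finite $p'$-subgroup of $G/U$ which maps onto $\prod\Delta_i$. Let $A$ be a normal abelian subgroup of $\Gamma$. Its image in $\Delta_i$ lies in $\Rad\Delta_i$.

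If $G_i$ is a large spin group, this image is trivial. Otherwise it is $D_i$, and then $[A,\Gamma_i]\le A\cap G_i$ also maps onto $D_i$. So $A$ contains lifts to $G_i$ of $\operatorname{diag}(-1,-1,1,1,\dots)$ and $\operatorname{diag}(1,-1,-1,1,\dots)$. Their commutator is the image of the nontrivial element of $\ker(\Spin_n\to\SO_n)$. This image is nontrivial in $G_i$, a contradiction.

Hence $[\Gamma:A]\ge J(G)$. The quotients of the derived series of $U$ are uniquely divisible by $|\Gamma|$, so their second $\Gamma$-cohomology vanishes. Thus $\Gamma$ lifts isomorphically to $G$, which proves the first assertion.
\end{step}

\begin{step}
Suppose $p\mid J(G)$. By \cite[Theorem~0.2]{LP}, applied to the linear group $G/Z(G)$, only finitely many nonabelian simple groups outside $\mathrm{Lie}(p)$ are composition factors of finite subgroups of $G$. Hence the numbers $\nu(\Gamma^\circ/B)\le J(G)$ in \eqref{eq-final} form a finite set. Each is a rational number of nonpositive $p$-adic valuation, so none equals $J(G)$. Their maximum is a smaller admissible constant.
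\end{step}
This proves Theorem~\ref{thm-sharp}.
\end{proof}

\end{document}
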